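\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Monodromy of dual complexes]{On the arithmeticity of the monodromy of dual complexes of Calabi--Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual complex of a toric degeneration of Calabi--Yau manifolds carries an integral affine structure with singularities, whose monodromy is a subgroup $\Gamma$ of $\operatorname{GL}_n(\zz)$.
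We prove that, for simply connected strict Calabi--Yau manifolds of even dimension $n\geq 4$, the group $\Gamma$ has finite index in $\SL_n(\zz)$.
It is also arithmetic in the hyperk\"ahler case.
In odd dimension, we show that $\Gamma$ is Zariski dense, and that it has finite index unless all local monodromy groups are cyclic and the Hilbert polynomial has at most two terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dual complex of a log Calabi--Yau pair records how its log canonical centers meet.
By work of Koll\'ar and Xu \cite{KX16}, extended to generalized pairs by Filipazzi and Svaldi \cite{FS23}, it is a pseudomanifold whose top-dimensional cells are joined by $\mathbb P^1$-links, and its rational cohomology is very restricted.

Much of the interest in these results comes from mirror symmetry.
For a maximal degeneration of Calabi--Yau manifolds, the dual complex is expected to be the base of the Strominger--Yau--Zaslow torus fibration \cite{KS06}; see \cite{BL26,Li26} for recent progress.
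In this role it is more than a topological space.
Away from codimension two it has an integral affine structure \cite{GS06,NXY19}, and the monodromy of this structure describes how the torus fibers twist.

\subsection*{The monodromy group}
We determine this monodromy up to finite index, for the toric degenerations of Gross and Siebert.
These include the standard degenerations of Calabi--Yau complete intersections in toric varieties \cite{Gro05}, and they are the setting of the reconstruction theorem \cite{GS11}.

We call a subgroup $\Gamma\subset\operatorname{GL}_n(\zz)$ \emph{arithmetic} if it has finite index in the group of integer points of its Zariski closure.
A Calabi--Yau $n$-fold $X$ is \emph{strict} if $H^i(X,\mathcal O_X)=0$ for $0<i<n$.

\begin{theorem}\label{main}
Let $(\mathcal X,L)$ be a polarized toric degeneration over a smooth algebraic curve, with smooth simply connected general fiber $X$ of dimension $n\geq3$.
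Let $\Gamma$ be the monodromy group of its dual complex.
\begin{enumerate}
\item If $X$ is a strict Calabi--Yau manifold and $n$ is even, then $\Gamma$ has finite index in $\SL_n(\zz)$.
\item If $X$ is a strict Calabi--Yau manifold and $n$ is odd, then $\Gamma$ is Zariski dense in $\SL_n$.
It has finite index in $\SL_n(\zz)$ if some local monodromy group is not cyclic, or if $\chi(X,L^m)$ is not of the form $am^n+bm^{n-2}$.
\item If $X$ is an irreducible hyperk\"ahler manifold, then $\Gamma$ is arithmetic.
\end{enumerate}
\end{theorem}

By \cite{BMS67}, a finite index subgroup of $\SL_n(\zz)$ contains a principal congruence subgroup.
Thus, in case (1), $\Gamma$ is determined by its reduction modulo a single integer.

The monodromy matrices have been computed in examples, starting with the quintic \cite{Gro01}.
We are not aware of an earlier general arithmeticity statement.
Arithmeticity does not follow from Zariski density, since large powers of transvections in general position generate free groups.
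The other monodromy group of mirror symmetry, that of the Picard--Fuchs equation, is Zariski dense and of infinite index for the mirror quintic \cite{BT14}.

\subsection*{Tropical manifolds}
Theorem~\ref{main} follows from a statement about the dual complex alone.
Polarized tropical manifolds and their local monodromy groups $U_\tau$ are recalled in \S~\ref{prelim}.
We write $E_B(m)$ for the number of points of $B$ with coordinates in $\frac1m\zz$.

\begin{theorem}\label{tropical}
Let $B$ be a simply connected polarized tropical manifold of dimension $n\geq 3$, with monodromy group $\Gamma$.
Assume that the algebra $H^\bullet(B,\rr)$ is generated by one homogeneous element.
\begin{enumerate}
\item The Zariski closure of $\Gamma$ is $\SL_n$ or $\Sp_n$.
It is $\SL_n$ if $B$ is a rational homology sphere.
\item If $\Gamma$ is not arithmetic, then every $U_\tau$ is cyclic, $E_B(m)=am^n+bm^{n-2}$ for some $a,b$, and $n$ is odd.
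\item If $\Gamma$ is arithmetic, then the affine monodromy group has finite index in $\Gamma\ltimes\zz^n$.
\end{enumerate}
\end{theorem}

The singularities of $B$ are not assumed to be simple, or even positive, in the sense of \cite{GS06}.

\begin{example}
Consider the degeneration $x_0\cdots x_{n+1}+tF=0$ in $\mathbb P^{n+1}$, with $F$ general.
Its Hilbert polynomial is $P(m)+(-1)^nP(-m)$, where $P(m)=\binom{m+n+1}{n+1}$.
All coefficients of $P$ are positive, so the term $m^{n-4}$ appears for $n\geq4$.
Theorem~\ref{tropical}, applied to the Legendre dual, gives finite index without computing any matrix.
On the other hand, the product of two degenerations of K3 surfaces has $B=S^2\times S^2$ and reducible monodromy.
Hence some cohomological hypothesis is needed in (1).
\end{example}

\subsection*{Groups containing a transvection}
The group theory that we need is the following criterion.

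\begin{theorem}\label{group}
Let $n\geq3$, and let $G$ be $\SL_n$ or the group $\Sp_n$ of a rational symplectic form.
Let $\Gamma\subset G(\zz)$ be a Zariski dense subgroup containing a transvection $x\mapsto x+\ell(x)d$.
If the stabilizer of $\ell$ in $\Gamma$ is not virtually cyclic, then $\Gamma$ has finite index in $G(\zz)$.
\end{theorem}

This is a variant of the criteria of Venkataramana \cite{Ven87} and Singh--Venkataramana \cite{SV14}, and the later steps of its proof follow their ideas.
Here the additional elements of $\Gamma$ need not be unipotent.
This allows us to use the monodromy \emph{along} the singular locus of $B$, about which we have no a priori information.

\subsection*{What is not proved}
Our results fall short of the conjecture of Kontsevich--Soibelman and Koll\'ar--Xu that the dual complex of a maximal degeneration of simply connected strict Calabi--Yau manifolds is a sphere.
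We use its known topology to determine the monodromy, and we say nothing new about its homeomorphism type.
We do not treat maximal degenerations that are not toric.
We also do not know whether $\Gamma$ can have infinite index in the remaining odd-dimensional case.

\subsection*{Strategy of proof}
Since $B$ is simply connected, $\Gamma$ is generated by transvections.
An invariant subspace would therefore give a parallel form on $B$.
In \S~\ref{forms} we use the polarization to construct a cycle on which this form has positive period.
The cohomological hypothesis then forces $\Gamma$ to be irreducible, and this determines its Zariski closure.

We prove Theorem~\ref{group} in \S~\ref{groups}.
It shows that, if $\Gamma$ is not arithmetic, then the singular locus of $B$ does not branch and has essentially finite monodromy along itself.
In \S~\ref{count} we count lattice points under these assumptions.
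The regular part of $B$ contributes only to the coefficient of $m^n$ in $E_B(m)$, and the singular locus only to that of $m^{n-2}$.
The constant term of $E_B$ is the Euler characteristic of $B$, which is positive when $n$ is even.
This gives the contradiction.

\section{Preliminaries}\label{prelim}

\subsection{Terminology and conventions}
For a vector $d$ and a linear form $\ell$, we write $d\otimes\ell$ for the map $x\mapsto\ell(x)d$.
A \emph{transvection} is a map $1+d\otimes\ell$ with $d,\ell\neq0$ and $\ell(d)=0$.
We call $d$ its \emph{center}.
Two transvections $1+N_1$ and $1+N_2$ are \emph{independent} if $N_1$ and $N_2$ are linearly independent.
The trivial group counts as cyclic.

The volume of a rational polytope is computed in its affine span, where the lattice has covolume one.
We write $\tau^\circ$ for the relative interior of a polytope $\tau$, and we set $u_+=\max\{u,0\}$.

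\subsection{Polarized tropical manifolds}
We follow \cite{GS06,GS11}.
Throughout, no cell is glued to itself.

\begin{definition}
A \emph{polarized tropical manifold} is a compact connected topological $n$-manifold $B$ without boundary, decomposed into finitely many embedded lattice polytopes that are glued along faces by integral affine isomorphisms, together with the data (i)--(iii) below.
For a cell $\tau$, let $\Lambda_\tau$ be its tangent lattice, and let $W_\tau$ be the union of the relative interiors of the cells containing $\tau$.
\begin{itemize}
\item[(i)] For each vertex $v$, a lattice $M_v$ and an open embedding $\psi_v\colon W_v\to M_v\otimes\rr$ with $\psi_v(v)=0$.
On each maximal cell $\sigma\ni v$, the map $\psi_v$ is affine, and its linear part is an isomorphism $\psi_{v,\sigma}\colon\Lambda_\sigma\to M_v$.
\item[(ii)] For each cell $\tau$, a lattice $Q_\tau$ and a map $\pi_\tau\colon W_\tau\to Q_\tau\otimes\rr$.
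For every vertex $v\in\tau$, this map is the composition of $\psi_v$ with a surjection $M_v\to Q_\tau$ with kernel $\Lambda_\tau$.
The images of the cells containing $\tau$ span a complete fan $\Sigma_\tau$.
\item[(iii)] For each cell $\tau$, a lattice polytope $P_\tau\subset Q_\tau^*\otimes\rr$, defined up to translation, with normal fan $\Sigma_\tau$.
For $\tau\subset\tau'$, the polytope $P_{\tau'}$ is the face of $P_\tau$ corresponding to $\tau'$.
\end{itemize}
\end{definition}

Let $\mathcal G$ be the bipartite graph that joins each vertex $v$ to each maximal cell $\sigma\ni v$.
The isomorphisms $\psi_{v,\sigma}$ define a local system of lattices on $\mathcal G$.
Its monodromy group $\Gamma\subset\operatorname{GL}_n(\zz)$ is the \emph{monodromy group} of $B$.
Using the affine maps $\psi_v|_\sigma$ instead, we obtain the \emph{affine monodromy group} $\widetilde\Gamma\subset\Gamma\ltimes\zz^n$.

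Let $B(\frac1m\zz)$ be the set of points that are $\frac1m$-integral in some cell, and let $E_B(m)$ be its cardinality.
By Ehrhart reciprocity, the number of such points in $\tau^\circ$ is a polynomial in $m$ with constant term $(-1)^{\dim\tau}$.
Hence $E_B$ is a polynomial, and
\begin{equation}\label{euler}
E_B(0)=\chi(B).
\end{equation}

The polytopes $P_\tau$ glue to a second polarized tropical manifold $\check B$, the \emph{Legendre dual} of $B$ \cite[\S~1.4]{GS06}.
It is homeomorphic to $B$, and its monodromy representation is dual to that of $B$.

\subsection{Toric degenerations}\label{toric}
A toric degeneration $\mathcal X$, in the sense of \cite[\S~4]{GS06}, has a reduced Gorenstein Calabi--Yau central fiber $X_0$ consisting of toric varieties glued along toric strata.
The family is toroidal away from a closed set that contains no stratum.

If $L$ is relatively ample, the dual intersection complex $B$ is a polarized tropical manifold.
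Its cells correspond to the strata of $X_0$, which are the log canonical centers of $(\mathcal X,X_0)$.
Maximal cells correspond to minimal centers, and cells of codimension one correspond to the $\mathbb P^1$-links between them.
As the pair is toroidal at the generic point of each center, $B$ is homeomorphic to its dual complex.

The polytope $P_\tau$ is the moment polytope of the corresponding stratum.
Inclusion--exclusion over the strata and flatness give
\begin{equation}\label{hilbert}
\chi(X,L^m)=E_{\check B}(m).
\end{equation}

\subsection{Local monodromy}
For a cell $\tau$, let $\mathcal G_\tau\subset\mathcal G$ be the complete bipartite graph on the vertices of $\tau$ and the maximal cells containing $\tau$.
The \emph{local monodromy group} $U_\tau$ is the monodromy group over $\mathcal G_\tau$.
It is a subgroup of $\Gamma$, defined up to conjugacy.

All the identifications over $\mathcal G_\tau$ induce the identity on $\Lambda_\tau$ and on $Q_\tau$.
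Therefore
\begin{equation}\label{local}
U_\tau\subset 1+\Hom(Q_\tau,\Lambda_\tau),
\end{equation}
and $U_\tau$ is free abelian.
The following lemma is standard, cf.~\cite[\S~1.5]{GS06}.

\begin{lemma}\label{generation}
Each $U_\tau$ is generated by transvections $1+d\otimes\ell$ with $d\in\Lambda_\tau$ and $\ell\in Q_\tau^*$.
If $B$ is simply connected, then $\Gamma$ is generated by transvections.
\end{lemma}

\begin{proof}
Write $1+N(v,v';\sigma,\sigma')$ for the monodromy around the square $v,\sigma,v',\sigma'$ of $\mathcal G_\tau$.
These elements generate $U_\tau$.
By \eqref{local}, $N$ is additive along chains of vertices and along chains of maximal cells.
Thus we may assume that $v,v'$ span an edge $\omega\subset\tau$, and that $\sigma,\sigma'$ share a facet $\rho\supset\tau$.
The square then lies in both $\mathcal G_\omega$ and $\mathcal G_\rho$.
By \eqref{local}, $N$ has image in $\Lambda_\omega$ and vanishes on $\Lambda_\rho$.
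This proves the first claim.

Let $\Gamma'$ be the normal subgroup of $\Gamma$ generated by the $U_\tau$, and let $\mathcal T$ be the associated $\Gamma/\Gamma'$-torsor on $\mathcal G$.
It is trivial on each $\mathcal G_\tau$.
Denote by $\mathcal T(\tau)$ its set of sections there.
For every chain of cells, the intersection of the corresponding graphs is non-empty and connected.
Hence the sets $\mathcal T(\tau)$ form a local system on the barycentric subdivision of $B$.
If $B$ is simply connected, this local system has a global section.
As $\mathcal G_v\cap\mathcal G_\sigma$ is the edge joining $v$ to $\sigma$, we obtain a section of $\mathcal T$.
Therefore $\Gamma=\Gamma'$.
\end{proof}

\subsection{Three results on linear groups}\label{facts}
We use the following known facts.

\begin{itemize}
\item[(A)] \cite{McL67} An irreducible subgroup of $\SL_n(\rr)$ generated by one-parameter groups of transvections $\{1+t\,d\otimes\ell : t\in\rr\}$ is either $\SL_n(\rr)$ or the full group of a symplectic form.
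\item[(B)] \cite[Chapter~II]{Rag72} If $U$ is a unipotent algebraic group over $\qq$, then a Zariski dense subgroup of $U(\qq)$ contains a positive power of every element of $U(\qq)$.
\item[(C)] \cite{Tit76} In $\SL_n(\zz)$ with $n\geq3$, and in the standard $\Sp_n(\zz)$ with $n\geq4$, the $m$-th powers of the root elements generate a subgroup of finite index, for every $m\geq1$.
\end{itemize}

\section{Parallel forms and the Zariski closure}\label{forms}

In this section, we bound the invariants of $\Gamma$ by the cohomology of $B$.

A $\Gamma$-invariant alternating form on $\rr^n$ defines a constant form on each maximal cell, and these forms agree on common faces.
By the de Rham theorem for piecewise polynomial forms \cite{Sul77}, we obtain a homomorphism of graded algebras
\begin{equation}\label{derham}
\textstyle\big(\bigwedge^\bullet(\rr^n)^*\big)^\Gamma\longrightarrow H^\bullet(B,\rr).
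\end{equation}
For affine manifolds without singularities, this map is studied in \cite{GH84}.
The next statement is a small piece of the hard Lefschetz theorem; see \cite{GS10} for the Hodge theory of the simple case.

\begin{proposition}\label{injective}
For every polarized tropical manifold $B$, the map \eqref{derham} is injective.
\end{proposition}

\begin{proof}
Let $\alpha\neq0$ be an invariant $p$-form, with $p\geq1$.
For an oriented $p$-cell $\tau$, let $e_\tau$ be the positive generator of $\bigwedge^p\Lambda_\tau$.
Consider the cellular chain
\[
z=\sum_{\dim\tau=p}\vol(P_\tau)\,\alpha(e_\tau)\,[\tau].
\]
It does not depend on the chosen orientations.

We claim that $z$ is a cycle.
Let $\eta$ be an oriented $(p-1)$-cell, and work in the chart of one of its vertices.
The $p$-cells $\tau\supset\eta$ correspond to the rays of $\Sigma_\eta$.
Let $n_\tau\in Q_\eta$ be the primitive generators of these rays, and orient $\tau$ by $e_\tau=n_\tau\wedge e_\eta$.
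Then all incidence numbers with $\eta$ are equal.
Up to sign, the coefficient of $\eta$ in $\partial z$ is the value of the linear form $\alpha(\,\cdot\wedge e_\eta)$ on the vector
\[
\sum_{\tau\supset\eta}\vol(P_\tau)\,n_\tau\in Q_\eta\otimes\rr.
\]
This vector is zero by Minkowski's relation for the facets of $P_\eta$.

Now we have
\[
\int_z\alpha=\sum_\tau\vol(\tau)\vol(P_\tau)\,\alpha(e_\tau)^2 .
\]
It remains to see that some $\alpha(e_\tau)$ is non-zero.
Choose a cell $\tau$ of minimal dimension such that $\alpha|_\tau\neq0$.
Then $\alpha|_\tau$ is divisible by the conormal of every facet of $\tau$.
These conormals span $\Lambda_\tau^*\otimes\rr$, so $\dim\tau=p$, as required.
\end{proof}

\begin{corollary}\label{closure}
Under the assumptions of Theorem~\ref{tropical}, the Zariski closure of $\Gamma$ is $\SL_n$ or $\Sp_n$.
It is $\SL_n$ if $B$ is a rational homology sphere.
\end{corollary}

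\begin{proof}
Suppose that $\Gamma$ preserves a subspace $V\subset\rr^n$ of codimension $p$, with $0<p<n$.
Replacing $(B,V)$ with $(\check B,V^\perp)$ if necessary, we may assume that $2p\leq n$.
Let $\alpha$ generate $\bigwedge^pV^\perp$.
By Lemma~\ref{generation}, $\Gamma$ is generated by unipotent elements, so it fixes $\alpha$.
By Proposition~\ref{injective}, the class of $\alpha$ is non-zero.
Its square is zero, since $\alpha$ is decomposable.
On the other hand, $H^\bullet(B,\rr)$ is generated by one element and $H^n(B,\rr)\neq0$.
Hence a non-zero class of degree at most $n/2$ has non-zero square, a contradiction.

Thus $\Gamma$ is irreducible.
Its Zariski closure contains the one-parameter group through each transvection of $\Gamma$, so the first claim follows from (A).
In the symplectic case, the form can be taken rational because $\Gamma$ is integral.
Proposition~\ref{injective} then gives $H^2(B,\rr)\neq0$, which is impossible for a rational homology sphere of dimension $n\geq3$.
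\end{proof}

\section{Groups containing a transvection}\label{groups}

In this section, $G$ and $\Gamma$ are as in Theorem~\ref{group}.
We say that a nilpotent rational matrix $X$ is \emph{realized} if $\exp(mX)\in\Gamma$ for some integer $m\geq1$.
By (B), if some realized matrices generate a Lie algebra of nilpotent matrices, then every rational element of that Lie algebra is realized.

\begin{lemma}\label{subspaces}
Let a group $H$ act irreducibly on a vector space $W$ of dimension $n$.
Let $A\subsetneq W$ be a subspace of dimension $r\geq2$.
If $\dim(A\cap hA)\geq r-1$ for all $h\in H$, then $r=n-1$.
\end{lemma}

\begin{proof}
Any two distinct translates of $A$ meet in dimension $r-1$.
Fix two of them, with intersection $I$ and sum $S$.
A translate that does not contain $I$ meets these two in distinct hyperplanes, so it lies in $S$.
As $I\neq0$, irreducibility provides such a translate $A'$.
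A translate $A''\not\subset S$ would satisfy $A''\cap S=I$.
Then $A'\cap A''=A'\cap I$ would have dimension less than $r-1$.
Hence all translates lie in $S$, and $S=W$.
\end{proof}

\begin{proposition}\label{pair}
Assume that $\Gamma$ contains independent transvections $T_i=1+d_i\otimes\ell_i$, for $i=1,2$, with $\ell_1(d_2)=0$.
Then $\Gamma$ has finite index in $G(\zz)$.
\end{proposition}

\begin{proof}
By (C), it suffices to find a rational basis, symplectic if $G=\Sp_n$, in which all root vectors are realized.
Indeed, a rational change of basis replaces $G(\zz)$ with a commensurable group.

\medskip
\noindent\textbf{Step 1.} \emph{For $G=\SL_n$, we reduce to the case where $T_1$ and $T_2$ have the same center.}

If $\ell_2(d_1)\neq0$, then
\[
T_2T_1T_2^{-1}T_1^{-1}=1+\ell_2(d_1)\,d_2\otimes\ell_1 .
\]
This transvection has the same center as $T_2$ and is independent of it, so we are done.

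Assume now that $\ell_2(d_1)=0$.
If $d_1$ and $d_2$ are proportional, there is nothing to prove.
If $\ell_1$ and $\ell_2$ are proportional, we replace $\Gamma$ with its inverse transpose.
Otherwise, there is a basis with
\[
d_1=e_1,\qquad d_2=e_2,\qquad \ell_1=e_3^*,\qquad \ell_2=e_4^*.
\]
For $\gamma\in G$ and $i=1,2$, set $d_{i+2}=\gamma d_i$, $\ell_{i+2}=\ell_i\gamma^{-1}$ and $T_{i+2}=\gamma T_i\gamma^{-1}$.
For $g=T_1^aT_2^b$, we have
\begin{align*}
\ell_4(gd_3)&=a\,\ell_4(d_1)\ell_1(d_3)+b\,\ell_4(d_2)\ell_2(d_3),\\
\ell_3(g^{-1}d_4)&=-a\,\ell_3(d_1)\ell_1(d_4)-b\,\ell_3(d_2)\ell_2(d_4).
\end{align*}
Consider the element $\gamma\in\SL_n$ that maps $(e_1,e_2,e_3,e_4)$ to $(e_3,e_4,e_2,-e_1)$ and fixes the other basis vectors.
For this element, the two linear forms in $(a,b)$ are $-a$ and $-b$.
By Zariski density, they are linearly independent for some $\gamma\in\Gamma$.
Choose integers $a,b$ for which the first form vanishes and the second does not.
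The first case of this step then applies to $T_4$ and $gT_3g^{-1}$.

\medskip
\noindent\textbf{Step 2.} \emph{We conclude for $G=\SL_n$.}

For a non-zero rational vector $d$, let $A(d)$ be the set of rational linear forms $\lambda$ such that $\lambda(d)=0$ and $d\otimes\lambda$ is realized.
It is a vector space, and $A(\gamma d)=A(d)\gamma^{-1}$ for $\gamma\in\Gamma$.
By Step 1, we can choose $d$ with $r=\dim A(d)\geq2$.

Fix $0\neq\lambda\in A(d)$, and let $\gamma\in\Gamma$ satisfy $\lambda(\gamma d)\neq0$.
Let $\lambda'\in A(\gamma d)$ satisfy $\lambda'(d)=0$.
Then $d\otimes\lambda$ and $\gamma d\otimes\lambda'$ generate a Heisenberg algebra of nilpotent matrices, and their bracket is $\lambda(\gamma d)\,d\otimes\lambda'$.
Hence $\lambda'\in A(d)$, and so
\[
\dim\big(A(d)\cap A(d)\gamma^{-1}\big)\geq r-1 .
\]
This is a closed condition on $\gamma$ that holds on a dense subset of $G$.
Therefore it holds on all of $G$.
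By Lemma~\ref{subspaces}, $A(d)$ is the whole annihilator of $d$.
The same is then true for every vector in $\Gamma d$.
In a basis contained in $\Gamma d$, all root vectors are realized.

\medskip
\noindent\textbf{Step 3.} \emph{For $G=\Sp_n$, we realize a short root vector.}

Let $\omega$ be the symplectic form.
For orthogonal vectors $a,b$, set
\[
X_{a,b}(x)=\omega(a,x)b+\omega(b,x)a .
\]
For fixed $a$, the matrices $X_{a,b}$ with $b\in a^\perp$ form a Lie algebra of nilpotent matrices, with
\begin{equation}\label{heis}
[X_{a,b},X_{a,c}]=\omega(b,c)X_{a,a}.
\end{equation}
Hence the set $A(a)$ of rational $b\in a^\perp$ for which $X_{a,b}$ is realized is a vector space.

By assumption, $d_1$ and $d_2$ are linearly independent and orthogonal, and both $X_{d_i,d_i}$ are realized.
Choose $d\in\Gamma d_1$ such that $\alpha_i=\omega(d_i,d)\neq0$ for $i=1,2$.
Then
\[
X=\alpha_2^2X_{d_1,d_1}-\alpha_1^2X_{d_2,d_2}
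\]
is realized.
The vector $e=Xd=2\alpha_1\alpha_2(\alpha_2d_1-\alpha_1d_2)$ is non-zero, orthogonal to $d$, and killed by $X$.
It is not proportional to $d$, as it is orthogonal to $d_1$.
For some $m\geq1$, both vectors $d\pm me$ lie in $\Gamma d$.
Therefore
\[
X_{d+me,\,d+me}-X_{d-me,\,d-me}=4mX_{d,e}
\]
is a difference of commuting realized matrices, and it is realized.
Thus $A(d)$ contains $d$ and $e$, and $r=\dim A(d)\geq2$.

\medskip
\noindent\textbf{Step 4.} \emph{We conclude for $G=\Sp_n$.}

Let $d'=\gamma d$, where $\gamma\in\Gamma$ and $\omega(d,d')\neq0$.
Let $b\in A(d')\cap d^\perp$.
Conjugating $X_{b,d'}$ by a transvection of $\Gamma$ with center $d$, we see that $X_{b,\,d'+cd}$ is realized for some $c\neq0$.
Hence $X_{b,d}$ is realized, and so is $X_{b,b}$ by \eqref{heis}.
In particular, $\dim(A(d)\cap\gamma A(d))\geq r-1$.
As in Step 2, Lemma~\ref{subspaces} gives $A(d)=d^\perp$.

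Fix one such $d'$, and set $W=\langle d,d'\rangle^\perp$.
We have shown that $X_{b,d}$, $X_{b,d'}$ and $X_{b,b}$ are realized for all rational $b\in W$.
For orthogonal $b,b'\in W$, the identity
\[
2X_{b,b'}=X_{b+b',\,b+b'}-X_{b,b}-X_{b',b'}
\]
shows that $X_{b,b'}$ is realized.
Together with $X_{d,d}$ and $X_{d',d'}$, these matrices include all root vectors for a symplectic basis adapted to $\qq d\oplus\qq d'\oplus W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
Let $T=1+d\otimes\ell\in\Gamma$, where we take $d$ and $\ell$ integral.
Let $H$ be the stabilizer of $\ell$ in $\Gamma$, and let $H^0$ be the identity component of its Zariski closure.
We construct a pair of transvections as in Proposition~\ref{pair}.

Suppose first that $g-1$ has image in $\cc d$ for every $g\in H^0$.
As $\det g=1$, every non-trivial element of $H\cap H^0$ is a transvection with center $d$.
This group is free abelian and has finite index in $H$.
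Since $H$ is not virtually cyclic, it has rank at least two, and we are done.

Otherwise, the vectors $x$ with $(g-1)x\in\cc d$ for all $g\in H^0$ form a proper subspace.
Choose a conjugate $T_1=1+d_1\otimes\ell_1$ of $T$ in $\Gamma$ such that $d_1$ lies outside this subspace and
\[
M=\ell_1(d)\,\ell(d_1)\neq0 .
\]
The elements of $H$ congruent to $1$ modulo $M$ form a subgroup of finite index, whose closure contains $H^0$.
Hence one of them, say $g$, satisfies $gd_1-d_1\notin\cc d$.
Since $\ell(gd_1)=\ell(d_1)\neq0$ and $\ell(d)=0$, it follows that $gd_1\notin\cc d_1+\cc d$.

For $b\in\zz$, we have
\[
\ell_1(T^bgd_1)=\ell_1(gd_1)+bM,
\qquad
\ell_1(gd_1)\equiv\ell_1(d_1)=0\pmod M .
\]
Thus we can choose $b$ so that $h=T^bg$ satisfies $\ell_1(hd_1)=0$.
The center $hd_1$ of $T_2=hT_1h^{-1}$ is not proportional to $d_1$.
Proposition~\ref{pair} now applies to $T_1$ and $T_2$.
\end{proof}

\section{Lattice points on the dual complex}\label{count}

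If a closed integral affine manifold with integral translations has no singularities, then its number of $\frac1m$-integral points is $m^n$ times its volume.
This follows from Poisson summation; see \cite{HKY24}, and compare \cite{Sul75}.
In this section, we extend that argument to the singularities left over by Theorem~\ref{group}.

\begin{proposition}\label{twoterms}
Let $B$ be a polarized tropical manifold of dimension $n\geq3$.
Assume that, for every transvection $1+d\otimes\ell\in\Gamma$, the stabilizer of $\ell$ in $\Gamma$ is virtually cyclic.
Then every $U_\tau$ is cyclic, and $E_B(m)=am^n+bm^{n-2}$ for some $a,b$.
\end{proposition}

We keep this assumption for the rest of the section.
Call a cell $\tau$ \emph{singular} if $U_\tau$ is non-trivial.
In that case $U_\tau$ contains a transvection as in Lemma~\ref{generation}.
By \eqref{local}, all of $U_\tau$ fixes the linear form of this transvection.
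Hence $U_\tau$ is cyclic, and
\[
U_\tau\subset1+\zz\,d\otimes\ell
\]
for primitive elements $d\in\Lambda_\tau$ and $\ell\in Q_\tau^*$, each unique up to sign.
We set $u=\ell\circ\pi_\tau$ on $W_\tau$.
We call two charts \emph{equivalent} if they differ by an integral affine map.

\begin{lemma}\label{singular}
Let $\tau$ be a singular cell.
\begin{enumerate}
\item On the outer normal cone of each vertex of $\tau$, we have either $d\geq0$ or $d\leq0$.
Call the vertex \emph{upper} or \emph{lower} accordingly.
On $W_\tau$, the charts of the upper vertices are equivalent to one chart $\psi^+$, and those of the lower vertices to one chart $\psi^-$, where
\[
\psi^+=\psi^-+\kappa\,u_+\,d,\qquad \kappa\in\zz\setminus\{0\}.
\]
The function $u$ does not change sign on any cell containing $\tau$.
The integer $\kappa$ does not depend on the signs of $d$ and $\ell$.
\item A face $\tau'\subset\tau$ has vertices of both kinds if and only if $d\in\Lambda_{\tau'}$.
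In that case, $\tau'$ is singular with the same $d,\ell,\kappa$, and its vertices are of the same kind in $\tau'$ as in $\tau$.
\item If a line with direction $d$ meets $\tau$, it does so in a segment of positive length.
The interior of this segment lies in $(\tau')^\circ$ for a face $\tau'$ with $d\in\Lambda_{\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the charts $\psi_v$, for $v\in\tau$, so that they agree on a maximal cell meeting $\{u<0\}$.
Fix a vertex $v_0\in\tau$.
On each maximal cell containing $\tau$, the difference $\psi_v-\psi_{v_0}$ is an integer multiple of $ud$.
By continuity, this integer is constant on each of the two half-spaces $\{u<0\}$ and $\{u>0\}$ of $\Sigma_\tau$.
Hence $\psi_v=\psi_{v_0}+k_vu_+d$ for some integer $k_v$.
As $\tau$ is singular, $k_v$ is not constant in $v$.
In particular, no maximal cell meets both half-spaces.

If $v,v'$ span an edge, then \eqref{local}, applied to that edge, shows that $k_v=k_{v'}$ unless the edge is parallel to $d$.
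View $k$ as a function on the maximal cones of the normal fan of $\tau$.
It can only jump across walls contained in $d^\perp$.
It is therefore constant on each side of $d^\perp$, and the two values differ.
Hence no cone meets both open sides, and we obtain the formula in (1).
Changing the sign of $d$ exchanges $\psi^+$ and $\psi^-$.
Changing the sign of $\ell$ alters $u_+$ by a linear function.
Neither operation affects $\kappa$.

A face $\tau'$ has vertices of both kinds exactly when its normal cone lies in $d^\perp$, that is, when $d\in\Lambda_{\tau'}$.
In that case, $\mathcal G_{\tau'}$ contains a square with monodromy $1\pm\kappa\,d\otimes\ell$.
Moreover, the normal cone of a vertex in $\tau$ maps onto its normal cone in $\tau'$.
This proves (2).

For (3), project $\tau$ along $d$.
The given line maps to the relative interior of a face of the image.
Let $\tau'$ be the preimage of that face.
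The relative interior of the normal cone of $\tau'$ meets $d^\perp$, so this cone lies in $d^\perp$ by (1).
Hence $d\in\Lambda_{\tau'}$, and (3) follows.
\end{proof}

For a singular cell $\tau$, let $\Delta_\tau$ be the set of midpoints of the segments in Lemma~\ref{singular}(3).
It is the graph of a continuous function on the projection of $\tau$ along $d$.
Set $\Delta=\bigcup_\tau\Delta_\tau$, which is a compact set.
By Lemma~\ref{singular}, $\Delta\cap\tau^\circ$ equals $\Delta_\tau\cap\tau^\circ$ if $\tau$ is singular, and it is empty otherwise.

To a point $x\in\tau^\circ\setminus\Delta$ we assign a chart as follows.
If $\tau$ is not singular, we take any $\psi_v$ with $v\in\tau$; these are all equivalent on $W_\tau$.
If $\tau$ is singular, we take $\psi^+$ when $x$ lies above $\Delta_\tau$ in the direction $d$, and $\psi^-$ when it lies below.

\begin{lemma}\label{atlas}
These charts define an integral affine structure on $B\setminus\Delta$.
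Near a point $x\in\Delta\cap\tau^\circ$, choose integral coordinates $\psi^-=(y,u,w)\in\rr^{n-2}\times\rr\times\rr$ with $d=\partial_w$.
Then, near $x$,
\[
\Delta=\{u=0,\ w=\theta(y)\}
\]
for a continuous function $\theta$.
The affine structure is given by $\psi^+$ at the points of $\{u=0\}$ above $\Delta$, by $\psi^-$ at those below $\Delta$, and by either chart where $u\neq0$.
\end{lemma}

\begin{proof}
Let $x\in\tau^\circ$ be any point, and let $x'\in\tau_1^\circ\setminus\Delta$ be close to $x$, so that $\tau\subset\tau_1$.
There are three cases.

If $\tau_1$ is not singular, then the chart assigned to $x'$ is equivalent near $x'$ to every $\psi_v$ with $v\in\tau$.

Suppose that $\tau_1$ is singular and that all vertices of $\tau$ are of one kind in $\tau_1$, say upper.
Then $x$ is the top endpoint of a segment of positive length in $\tau_1$.
Hence $x\notin\Delta_{\tau_1}$, and $x'$ lies above $\Delta_{\tau_1}$.
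We reach the same conclusion as in the first case.

Finally, suppose that $\tau_1$ is singular and that $\tau$ has vertices of both kinds.
By Lemma~\ref{singular}(2), $\tau$ is singular with the same data, and $u=0$ on $\tau_1$.
The chart at $x'$ is $\psi^+$ or $\psi^-$, according to its side of $\Delta_{\tau_1}$.
If $x\notin\Delta$, then $x$ and $x'$ lie on the same side.

This shows that the charts are compatible.
Now let $x\in\Delta$.
The third case occurs exactly for the cells $\tau_1\supset\tau$ on which $u=0$, since $\psi^+$ and $\psi^-$ are not equivalent on $W_{\tau_1}$ for such a cell.
These cells cover $\{u=0\}$ near $x$, and their midpoint graphs agree on common faces.
This gives the local description.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twoterms}]
We have already seen that each $U_\tau$ is cyclic.
We compute $E_B$ in four steps.

\medskip
\noindent\textbf{Step 1.} \emph{We construct a parallel transverse direction along $\Delta$.}

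The charts $\psi^+$ and $\psi^-$ agree modulo $d$.
Thus, along $\Delta$, the coordinates $(y,u)$ are well defined up to integral affine changes preserving $\pm u$.
They define a local system $\overline M$ of rank $n-1$ on $\Delta$, with fibers $M_v/\zz d$, and a measure $dy$.
The integer $\kappa$ is locally constant on $\Delta$.

The transition maps of $\overline M$ are induced by maps $\psi_{v',\sigma}\psi_{v,\sigma}^{-1}$.
Hence its monodromy along a loop in $\Delta$ is induced by an element of $\Gamma$ preserving $\pm d$ and $\pm\ell$.
By assumption, such elements form a virtually cyclic group.
This group contains $1+\kappa\,d\otimes\ell$, which acts trivially modulo $d$.
Therefore $\overline M$ has finite monodromy, and it carries a parallel Euclidean metric.

Let $\xi$ be the vector orthogonal to $\ker\ell$ with $\ell(\xi)=1$.
It is parallel and defined up to sign.
In local coordinates, $\xi-\partial_u$ is a constant combination of the $\partial_{y_i}$.

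\medskip
\noindent\textbf{Step 2.} \emph{We construct an adapted partition of unity.}

Call a function on $B$ \emph{admissible} if it is smooth on $B\setminus\Delta$ and is a smooth function of $(y,u)$ near each point of $\Delta$.
Admissible functions form an algebra, which contains the inverses of its nowhere vanishing elements.

Every point has non-negative admissible bump functions with arbitrarily small support.
This is clear away from $\Delta$.
At a point $(y_0,0,w_0)\in\Delta$, write $w^+=w+\kappa u_+$, and take
\[
g(y,u)\,\phi(w-w_0)\,\phi(w_0-w^+).
\]
Here $\phi\geq0$ is smooth, vanishes on $(-\infty,-2\epsilon]$, and equals $1$ on $[-\epsilon,\infty)$.
The function $g$ is a bump function at $(y_0,0)$, on whose support $|\kappa u|<\epsilon/2$ and $|\theta(y)-w_0|<\epsilon/2$.
The product is smooth in $\psi^-$ for $w-w_0<\epsilon/2$, and it is smooth in $\psi^+$ for $w-w_0>-\epsilon$.
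It equals $g$ on the overlap, so it is admissible.

Hence we can write $1=\sum_\nu f_\nu$, a finite sum of admissible functions, each supported in an affine chart of $B\setminus\Delta$ or in a small box as in Lemma~\ref{atlas}.

\medskip
\noindent\textbf{Step 3.} \emph{We sum one such function $f$ over $B(\frac1m\zz)$.}

Denote the sum by $S_m(f)$.
We write $\sim$ for equality of asymptotic expansions to all orders as $m\to\infty$.
Each chart identifies $B(\frac1m\zz)$ with $\frac1m\zz^n$.
If $f$ is supported away from $\Delta$, Poisson summation gives $S_m(f)\sim m^n\int f$.

Suppose that $f$ is supported in a box around a point of $\Delta$.
Let $g(y,u)$ be its germ along $\Delta$, and set
\[
F(y,u)=\int f\,dw,\qquad K(u)=\int F(y,u)\,dy .
\]
The function $F$ is smooth for $u\neq0$.
Near a point $(y_1,0)$, split the integral at $w_1=\theta(y_1)$, and use the variable $w^+$ on the upper part.
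Since $f=g$ near $w=w_1$, we get
\[
F=\int_{w\leq w_1}f\,dw+\int_{w^+\geq w_1}f\,dw^+-\kappa\,u_+\,g .
\]
Both integrals are smooth in $(y,u)$.
Hence $F+\kappa u_+g$ is smooth near $u=0$.
It follows that $K$ is continuous, that it is smooth on each closed half-line, and that
\[
K^{(2j-1)}(0^+)-K^{(2j-1)}(0^-)=-(2j-1)\,\kappa\int\partial_u^{2j-2}g(y,0)\,dy .
\]

All $w$-derivatives of $f$ and all $y$-derivatives of $F$ are bounded.
Poisson summation, first in $w$ and then in $y$, therefore gives
\[
S_m(f)\sim m^{n-1}\sum_{u\in\frac1m\zz}K(u).
\]
We apply the Euler--Maclaurin formula on the two half-lines.
Writing $\beta_{2j}$ for the Bernoulli numbers, we obtain
\begin{equation}\label{expansion}
S_m(f)\sim m^n\int_Bf+\sum_{j\geq1}\frac{(2j-1)\beta_{2j}}{(2j)!}\,m^{n-2j}\int_\Delta\kappa\;\xi^{2j-2}g\;dy .
\end{equation}
Here we have replaced $\partial_u$ with $\xi$.
This is allowed because $y$-derivatives of compactly supported functions integrate to zero.

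\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

By Step 1, the operators $\xi^{2j-2}$ and the measure $\kappa\,dy$ are globally defined along $\Delta$.
Sum \eqref{expansion} over the partition of unity.
The germs $g_\nu$ add up to $1$, so all terms with $j\geq2$ cancel.
Thus
\[
E_B(m)\sim\vol(B)\,m^n+\frac{m^{n-2}}{12}\int_\Delta\kappa\,dy .
\]
Both sides are polynomials in $m$, so they are equal.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{tropical}]
Part (1) is Corollary~\ref{closure}.

Assume that $\Gamma$ is not arithmetic.
By (1) and Theorem~\ref{group}, the hypothesis of Proposition~\ref{twoterms} holds.
Hence every $U_\tau$ is cyclic, and $E_B(m)=am^n+bm^{n-2}$.
As $n\geq3$, equation \eqref{euler} gives $\chi(B)=0$.
If the generator of $H^\bullet(B,\rr)$ had even degree, then $\chi(B)$ would be positive.
So it has odd degree and square zero, and this degree must be $n$.
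This proves (2).

Now assume that $\Gamma$ is arithmetic.
The translations in $\widetilde\Gamma$ form a $\Gamma$-invariant subgroup of $\zz^n$.
As $\Gamma$ is irreducible, this subgroup has rank $n$ or is trivial.
In the first case, (3) holds.

In the second case, $\widetilde\Gamma$ is the graph of a cocycle $\Gamma\to\zz^n$.
Since $\Gamma$ is a lattice in a simple Lie group of real rank at least two, we have $H^1(\Gamma,\rr^n)=0$ \cite[Chapter~IX]{Mar91}.
Hence $\widetilde\Gamma$ has a fixed point.
This gives a point $p_\sigma$ in the affine span of each maximal cell $\sigma$, such that the image of $p_\sigma$ in $M_v\otimes\rr$ does not depend on $\sigma\ni v$.

For a facet $\rho\subset\sigma$, let $h_{\sigma,\rho}$ be the primitive integral affine function that vanishes on $\rho$ and is non-negative on $\sigma$.
Then
\[
n\vol(\sigma)=\sum_{\rho\subset\sigma}h_{\sigma,\rho}(p_\sigma)\vol(\rho).
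\]
If $\sigma$ and $\sigma'$ are the two cells adjacent to $\rho$, then $h_{\sigma,\rho}=-h_{\sigma',\rho}$ in the chart of a vertex of $\rho$.
Summing over $\sigma$, we get $\vol(B)=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ be the dual complex, as in \S~\ref{toric}.
If $X$ is a simply connected strict Calabi--Yau manifold, then $B$ is a simply connected rational homology sphere \cite{KX16}.
Apply Theorem~\ref{tropical} to $B$ and to $\check B$.
Their monodromy representations are dual, so one group is arithmetic if and only if the other is.
Together with \eqref{hilbert}, this proves (1) and (2).

Let $X$ be irreducible hyperk\"ahler of dimension $n=2k$.
By \cite{KLSV18}, $B$ is simply connected and has the rational homology of $\cc\mathbb P^k$.
Moreover, the natural map $X\to B$ identifies $H^2(B,\qq)$ with the weight zero part of the limit mixed Hodge structure on $H^2(X,\qq)$.
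Every non-zero class $x\in H^2(X,\qq)$ satisfies $x^k\neq0$ \cite{Ver96}.
Hence a generator of $H^2(B,\rr)$ generates the algebra $H^\bullet(B,\rr)$.
As $n$ is even, (3) follows from Theorem~\ref{tropical}.
\end{proof}

\end{document}
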